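\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title[Optimal dimensions for Euler flows and Reeb embeddings]{Optimal dimensions for the universality of Euler flows and for Reeb embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardona, Miranda, Peralta-Salas and Presas proved that every time-periodic flow on a compact orientable $d$-manifold $N$ extends to a steady Euler flow on a Riemannian sphere of dimension $3d+5$ or $3d+6$. We show that it extends to $\Sp^n$ if and only if $N\times\Sp^1$ embeds in $\Sp^n$, and that every embedding can be used. In particular $n=2d$ suffices for $d\geq2$, which is optimal when $d$ is a power of two. In dimension $2d+1$ the solution can be taken to be a nonvanishing Beltrami field for a metric arbitrarily $C^\infty$-close to the round one. We also characterize the nonvanishing vector fields that occur on compact invariant submanifolds of steady Euler flows. Finally, we prove the sharp form of the Reeb embedding theorem of the same authors: it holds for $k$-manifolds in all contact manifolds of dimension at least $3k-2$, and it fails in every smaller odd dimension greater than $k$.
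\end{abstract}

\maketitle

\section{Introduction}\label{S1}

An ideal fluid in equilibrium on a Riemannian manifold $(M,g)$ is modelled by a \emph{steady Euler flow}, that is, a vector field $u$ such that
\begin{equation}\label{euler}
\nabla_uu=-\nabla p\,,\qquad \Div u=0
\end{equation}
for some function $p$. Tao~\cite{T1,T3} proposed to study which dynamical systems can be embedded in the equations of hydrodynamics when $M$ and $g$ may be chosen freely. For the stationary equations this question was formulated by Cardona, Miranda, Peralta-Salas and Presas~\cite{CMPP} in the following terms. Given an embedding $e:\Sigma\to M$, a vector field $u$ on $M$ \emph{extends} a vector field $X$ on $\Sigma$ if $u\circ e=de(X)$.

\begin{defi}
Let $u_0(\cdot,t)$ be a $2\pi$-periodic non-autonomous vector field on a compact manifold $N$ of dimension $d$. Its \emph{suspension} is the field $X=u_0(\cdot,\theta)+\partial_\theta$ on $N\times\Sp^1$. We say that $u_0$ is \emph{Euler-extendible in dimension $n>d+1$} if, for some embedding $N\times\Sp^1\to\Sp^n$ and some metric on $\Sp^n$, there is a steady Euler flow that extends $X$. For a non-periodic field one uses proper embeddings $N\times\R\to\R^n$ instead.
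\end{defi}

The universality theorem~\cite[Theorem 1.4]{CMPP} states that every $u_0$ is Euler-extendible in the odd dimension $n\in\{3d+5,3d+6\}$. In the periodic case the metric is $g_0+\delta_P$, where $g_0$ is round and $\delta_P$ is supported in a ball, with no control on its size. It is observed there that overtwisted contact structures save two dimensions. As far as we know these are the best bounds available; see the survey~\cite{CMP} and the later development of the method in~\cite{CP}.

Our first result determines the optimal dimension for each $N$ and each $u_0$: the only obstruction is the existence of a smooth embedding. We say that a steady Euler flow in odd dimension is \emph{of Beltrami type} if it has no zeros and its Bernoulli function $p+\frac12|u|^2$ is constant. Such a field is proportional to its curl, with a factor that need not be constant.

\begin{theorem}\label{T.main}
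Let $u_0$ be a time-periodic field on a compact $d$-manifold $N$, with suspension $X$, and let $n>d+1$. Then $u_0$ is Euler-extendible in dimension $n$ if and only if $N\times\Sp^1$ embeds in $\Sp^n$. More precisely, let $e:N\times\Sp^1\to M$ be any embedding into any $n$-manifold.
\begin{enumerate}
\item[(a)] Given a metric $g_0$ on $M$ and a neighborhood $V$ of the image of $e$, the field $X$ extends to a steady Euler flow supported in $V$, for a metric equal to $g_0$ outside $V$.
\item[(b)] If $M$ is compact and $n\geq5$ is odd, then $X$ also extends to a steady Euler flow of Beltrami type for some metric on $M$.
\end{enumerate}
Part (a) holds as well for non-periodic fields and proper embeddings of $N\times\R$.
\end{theorem}

In terms of $d$ alone we obtain the following bounds, where $\ell(d)$ denotes the number of ones in the binary expansion of $d$.

\begin{Corollary}\label{C.dim}
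Let $d\geq2$.
\begin{enumerate}
\item[(a)] Every non-autonomous field on a compact $d$-manifold is Euler-extendible in dimension $2d$.
\item[(b)] There is a compact $d$-manifold on which no field is Euler-extendible in dimension less than $2d+2-2\ell(d)$. Hence (a) is optimal when $d$ is a power of two.
\item[(c)] Every orientation-preserving diffeomorphism of a compact $d$-manifold is the return map to a cross-section of an invariant submanifold of a steady Euler flow of Beltrami type on $\Sp^{2d+1}$.
\end{enumerate}
\end{Corollary}

Our second result concerns the metric. With one more dimension than in Corollary~\ref{C.dim}(a), the perturbation $\delta_P$ can be made as small as we wish in the smooth topology.

\begin{theorem}\label{T.round}
For each $n\geq4$ there is a steady Euler flow $U$ on the round sphere $(\Sp^n,g_0)$ with the following property. Let $N$ be a compact manifold that embeds in $\R^{n-2}$, and let $X$ be the suspension of a time-periodic field on $N$. Then there are embeddings $e_q:N\times\Sp^1\to\Sp^n$, metrics $g_q$, and steady Euler flows $u_q$ on $(\Sp^n,g_q)$ extending $X$, $q=1,2,\dots$, such that
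\[
g_q\to g_0\qquad\text{and}\qquad q^{-1}u_q\to U\qquad\text{in }C^\infty(\Sp^n)\,.
\]
The metrics $g_q$ have the round volume form and are round outside a fixed solid torus that contains the images of the $e_q$. If $n$ is odd, the $u_q$ are of Beltrami type. In particular, this applies with $n=2d+1$ to every $N$ of dimension $d\geq2$.
\end{theorem}

For autonomous fields one can ask for an extension of the field itself, without suspending it. A necessary condition is the existence of a strongly adapted $1$-form in the sense of Tao~\cite{T1,T3}. We show that it is sufficient.

\begin{theorem}\label{T.auto}
Let $Z$ be a nonvanishing vector field on a compact manifold $N$ of dimension $d\geq2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $Z$ extends to a steady Euler flow on some Riemannian manifold.
\item[(ii)] There is a $1$-form $\gamma$ on $N$ such that $\gamma(Z)>0$ and $\iota_Zd\gamma$ is exact.
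\item[(iii)] $Z$ extends to a steady Euler flow on $\Sp^{2d}$ for some metric.
\end{enumerate}
If (ii) holds with $\iota_Zd\gamma=0$, then $Z$ extends to a flow of Beltrami type on $\Sp^{2d+1}$.
\end{theorem}

The case $\iota_Zd\gamma=0$ was treated in~\cite[Corollary 3.12]{CMPP}, in dimension $3d+2$ or $3d+3$.

The solutions constructed in~\cite{CMPP} are Reeb fields, and for this smaller class the optimal dimensions are different. A field $X$ on $\Sigma$ is \emph{geodesible} if there is a $1$-form $\beta$ with $\beta(X)=1$ and $\iota_Xd\beta=0$. An embedding of $\Sigma$ into a contact manifold $(M,\xi)$ is a \emph{Reeb embedding} if $X$ extends to the Reeb field of a contact form for $\xi$. The flexibility theorem~\cite[Theorem 1.8]{CMPP} deforms any embedding into a Reeb embedding if $\dim M\geq3\dim\Sigma+2$, and also, without $C^0$ control, if $M$ is overtwisted and $\dim M\geq3\dim\Sigma$. The sharp bound was left open.

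\begin{theorem}\label{T.reeb}
Let $k\geq2$.
\begin{enumerate}
\item[(a)] Let $X$ be a geodesible field on a compact $k$-manifold $\Sigma$. If $\dim M\geq3k-2$, every embedding $e:\Sigma\to(M,\xi)$ is isotopic to a Reeb embedding, which can be taken arbitrarily $C^0$-close to $e$.
\item[(b)] For every odd $n$ with $k<n<3k-2$ there are a geodesible field on $\T^k$ and an embedding of $\T^k$ into a compact overtwisted contact $n$-manifold that is not homotopic to any Reeb embedding.
\end{enumerate}
\end{theorem}

The examples in~\cite[Proposition 5.14]{CMPP} have $k\equiv1\pmod4$ and only exclude Reeb embeddings that induce one prescribed hyperplane field on $\Sigma$. Part (b) excludes all Reeb embeddings in the homotopy class. The same ideas give the exact dimension in which the Reeb flows on spheres become universal.

\begin{theorem}\label{T.sphere}
For $d\geq4$ set
\[
n(d)=\begin{cases}3d+1&\text{if }d\equiv0\pmod4\,,\\ 3d&\text{if $d$ is odd}\,,\\ 3d-1&\text{if }d\equiv2\pmod4\,.\end{cases}
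\]
The suspension of any time-periodic field on a compact $d$-manifold has a Reeb embedding into $(\Sp^{n(d)},\xi_{std})$. There is such a suspension that extends neither to a Reeb field, nor to a nonvanishing Beltrami field with positive proportionality factor, on any sphere of smaller dimension.
\end{theorem}

Let us describe the ideas of the proofs. A contact form near $N\times\Sp^1$ may need room for a complexified copy of $TN$, and this is the origin of the factor $3$. To prove Theorem~\ref{T.main} we keep the velocity $1$-form \emph{closed} near the submanifold. The only remaining constraint is incompressibility, and one normal direction is enough to restore it. Closed forms were used by Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas~\cite{DGMP} to realize area-preserving disk maps in steady flows on $3$-manifolds that fiber over the circle. Our local solution is made global in two ways: by a cutoff along a first integral, similar to that of Gavrilov~\cite{Ga}, or by an open book, following Cardona~\cite{C}. In Theorem~\ref{T.round} the dynamics is a slow drift across a fast rotation, an idea that goes back to Newhouse, Ruelle and Takens~\cite{NRT}. For the Reeb embeddings we follow the strategy of~\cite{CMPP}, with a more economical treatment of the formal data. The lower bounds come from dissipative dynamics, which forces the induced $1$-form to be closed.

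The paper is organized as follows. Section~\ref{S2} collects the results that we quote. In Section~\ref{S3} we prove an extension theorem that is valid in any positive codimension. It is applied to the Euler equations in Section~\ref{S4}. Section~\ref{S5} deals with Reeb embeddings, and Section~\ref{S6} with the questions that remain open. All objects are smooth. As in~\cite{CMPP}, manifolds are connected, orientable and without boundary unless we say otherwise, and contact structures are cooriented.

\section{Preliminaries}\label{S2}

\subsection{The Euler equations in terms of forms}\label{SS.forms}

Let $\alpha=\iota_ug$, let $\mu$ be the Riemannian volume form and let $B=p+\frac12|u|^2$. Equations~\eqref{euler} are equivalent to
\begin{equation}\label{forms}
\iota_ud\alpha=-dB\,,\qquad \Lie_u\mu=0\,.
\end{equation}
In dimension $2m+1$ the curl is defined by $\iota_{\curl u}\mu=(d\alpha)^m$. If $B$ is constant then $\iota_u(d\alpha)^m=0$, so a flow of Beltrami type satisfies $\curl u=fu$ for some function $f$. If a nonvanishing field satisfies $\curl u=fu$ with $f>0$, then $\alpha$ is a contact form and $u$ is a positive multiple of its Reeb field~\cite[Theorem 2.3]{CMPP}. The following lemma is standard, see e.g.~\cite{C}.

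\begin{lemma}\label{L.metric}
Let $w$ be a vector field, $a$ a $1$-form with $a(w)>0$, and $\mu$ a volume form on a manifold of dimension at least $2$. There is a metric $g$ with volume form $\mu$ such that $\iota_wg=a$.
\end{lemma}
\begin{proof}
Declare $w$ orthogonal to $\ker a$, with $g(w,w)=a(w)$. On $\ker a$ take any metric, and rescale it by a function to obtain the volume form $\mu$.
\end{proof}

\subsection{Fibrations over the circle and open books}

We need a fibered version of Moser's argument~\cite{Mo}. Fibrations of manifolds with boundary are understood to restrict to fibrations of the boundary.

\begin{lemma}\label{L.moser}
Let $P$ be a compact oriented manifold of dimension at least $2$, possibly disconnected and with boundary, and let $\Theta:P\to\Sp^1$ be a fibration. Suppose that near $\partial P$ we are given a positive volume form $\mu$ and a field $w$ tangent to $\partial P$ such that $d\Theta(w)=1$ and $\Lie_w\mu=0$. Then the germs of $w$ and $\mu$ along $\partial P$ extend to $P$ with the same properties.
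\end{lemma}
\begin{proof}
We may assume that $P$ is connected and, after lifting $\Theta$ to a finite cover of the circle, that the fibers $P_t$ are connected. Extend $\mu$ as a volume form, and extend $w$ so that $d\Theta(w)=1$. Set $I(t)=\int_{P_t}\iota_w\mu$. Take a function $\zeta\geq0$ that vanishes near $\partial P$ and is not identically zero on any fiber, and multiply $\mu$ by $1+c(\Theta)\zeta$, where
\[
c(t)=\big(\max I-I(t)\big)\Big/\int_{P_t}\zeta\,\iota_w\mu\,.
\]
This makes $I$ constant. The flow of $w$ maps fibers onto fibers, so
\[
0=I'(t)=\int_{P_t}(\Div_\mu w)\,\iota_w\mu\,.
\]
The integrand is supported in the interior of $P_t$. It therefore has a primitive supported in the interior, which we write as $\iota_{Y_t}\iota_w\mu$ with $Y_t$ tangent to $P_t$. The primitive can be chosen smoothly in $t$ in each local trivialization of $\Theta$, and these choices are glued with a partition of unity in $t$. We obtain a field $Y$ tangent to the fibers and zero near $\partial P$. Since $\mu=d\Theta\wedge\iota_w\mu$, we have $\Div_\mu Y=\Div_\mu w$, and $w-Y$ is the required field.
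\end{proof}

The next two results are only used to remove the zeros of our solutions in Theorem~\ref{T.ext}(b). The first one is Quinn's relative existence theorem for open books, in the case where the boundary is a mapping torus.

\begin{theorem}[{\cite[Theorem 1.1]{Q}}]\label{T.quinn}
Let $W$ be a compact manifold with boundary, of odd dimension at least $5$. Any fibration $\partial W\to\Sp^1$ extends to an open book of $W$. That is, it extends to a fibration $\Theta:W\setminus K\to\Sp^1$, where $K$ is a closed, possibly disconnected, codimension $2$ submanifold with a neighborhood $K\times D^2\subset\operatorname{int}W$ on which $\Theta$ is the angular coordinate of $D^2$.
\end{theorem}

\begin{theorem}[\cite{C}]\label{T.cardona}
Every compact manifold of odd dimension carries a geodesible vector field that preserves a volume form.
\end{theorem}

\subsection{Contact geometry}

A monomorphism between the tangent bundles of two contact manifolds is \emph{isocontact} if it pulls back the contact structure of the target to that of the source, together with its coorientation and its conformal symplectic structure. We use the following case of Gromov's $h$-principle, see~\cite[Theorem 12.3.1]{EM} and~\cite[Theorem 2.1]{CMPP}.

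\begin{theorem}\label{T.gromov}
Let $(Y,\xi_Y)$ be a contact manifold that is the total space of a vector bundle of positive rank over a compact manifold $\Sigma$. Let $f_0:Y\to(M,\xi)$ be an embedding with $\dim Y\leq\dim M-2$. Assume that $df_0$ is homotopic, through monomorphisms covering $f_0$, to an isocontact monomorphism. Then $f_0$ is isotopic to an isocontact embedding that is arbitrarily $C^0$-close to $f_0$ near the zero section.
\end{theorem}

\begin{lemma}[{Inaba, see~\cite[Lemma 3.3]{CMPP}}]\label{L.inaba}
Let $\Sigma$ be a compact submanifold of $(M,\xi)$, and let $X$ be a field on $\Sigma$ that is positively transverse to $\xi$ and preserves $T\Sigma\cap\xi$. Then $X$ extends to the Reeb field of a contact form for $\xi$.
\end{lemma}

We regard $\xi$ as a Hermitian bundle by means of a compatible complex structure. Recall that the space of injective linear maps $\R^r\to\R^n$ is $(n-r-1)$-connected, and that the space of injective complex linear maps $\C^r\to\C^m$ is $2(m-r)$-connected.

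\section{Euler-extendibility in arbitrary codimension}\label{S3}

In this section we extend any vector field that shares a suitable $1$-form with a volume-preserving suspension flow.

\begin{defi}\label{D.adm}
A vector field $X$ on a manifold $\Sigma$ is \emph{admissible} if there are a map $\theta:\Sigma\to\Sp^1$, a vector field $X_0$, a volume form $\nu$ and a $1$-form $\beta$ on $\Sigma$ such that
\begin{gather}
d\theta(X_0)=1\,,\qquad \Lie_{X_0}\nu=0\,,\qquad \Lie_{X_0}\beta=0\,,\label{adm1}\\
\iota_{X-X_0}\,d\beta=0\,,\qquad 0<\beta(X)\leq\beta(X_0)\,.\label{adm2}
\end{gather}
\end{defi}

\begin{theorem}\label{T.ext}
Let $X$ be an admissible field on $\Sigma$, and let $e:\Sigma\to M$ be a proper embedding of positive codimension.
\begin{enumerate}
\item[(a)] Given a metric $g_0$ on $M$ and a neighborhood $V$ of $e(\Sigma)$, the field $X$ extends to a steady Euler flow supported in $V$, for a metric equal to $g_0$ outside $V$.
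\item[(b)] If $M$ is compact, of odd dimension at least $5$, and $\beta(X_0)=1$, then $X$ extends to a steady Euler flow of Beltrami type for some metric on $M$.
\end{enumerate}
\end{theorem}

\subsection{The local model}

Let $\pi:E\to\Sigma$ be an oriented Euclidean vector bundle of rank $r\geq1$ with a metric connection, and let $\nu$ be a volume form on $\Sigma$. We identify $\Sigma$ with the zero section and omit $\pi^*$ from the notation. Let $s:E\to[0,\infty)$ be the square of the norm, $L$ the fiberwise radial vector field, and $\mu$ the product of $\nu$ and the Euclidean volume of the fibers. We write $Y^h$ for the horizontal lift of a vector field $Y$ on $\Sigma$.

Fix a nonincreasing function $\sigma(s)$ that equals $1/r$ near $s=0$ and vanishes for $s\geq1$, and set
\[
\rho(s)=r\sigma(s)+2s\sigma'(s)\,.
\]
Then $\rho\leq1$, $\rho=1$ near $s=0$, and $\rho=0$ for $s\geq1$.

\begin{lemma}\label{L.div}
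For every vector field $Y$ on $\Sigma$, the field
\[
\widehat Y=\rho(s)\,Y^h-(\Div_\nu Y)\,\sigma(s)\,L
\]
preserves $\mu$, equals $Y$ on $\Sigma$, is supported in $\{s\leq1\}$, and satisfies $d\pi(\widehat Y)=\rho(s)Y$.
\end{lemma}
\begin{proof}
Only the first claim needs a proof. The flow of $Y^h$ covers that of $Y$ and is isometric on the fibers. Hence $Y^hs=0$ and $\Div_\mu(\rho Y^h)=\rho\Div_\nu Y$. Since $Ls=2s$ and $\Div_\mu L=r$, we have $\Div_\mu(\sigma L)=\rho$. The function $\Div_\nu Y$ is constant on the fibers, so the two contributions cancel.
\end{proof}

\begin{prop}\label{P.local}
Let $X$ be admissible, with $\theta,X_0,\nu,\beta$ as in Definition~\ref{D.adm}. There are a field $w$ extending $X$, a $1$-form $a$ and a function $b$ on $E$ such that
\[
a(w)>0\,,\qquad \iota_wda=-db\,,\qquad \Lie_w\mu=0\,.
\]
On $\{s\geq2\}$ they satisfy $a=d\theta$, $a(w)=1$, $ws=0$ and $b=1$. If $\beta(X_0)=1$, then $b=1$ everywhere.
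\end{prop}
\begin{proof}
Let $Y=X-X_0$, and let $\chi(s)\in[0,1]$ be equal to $1$ for $s\leq3/2$ and to $0$ for $s\geq2$. Define
\[
w=X_0^h+\widehat Y\,,\qquad a=\chi\beta+(1-\chi)\,d\theta\,,\qquad b=a(X_0^h)=\chi\,\beta(X_0)+1-\chi\,.
\]
By~\eqref{adm1} and Lemma~\ref{L.div}, $w$ preserves $\mu$ and equals $X$ on $\Sigma$. The field $X_0^h$ preserves $s$, $\beta$ and $d\theta$, and hence $a$. Cartan's formula gives $\iota_{X_0^h}da=-db$. On the support of $\widehat Y$ we have $da=d\beta$, so $\iota_{\widehat Y}da=\rho\,\iota_Yd\beta=0$ by~\eqref{adm2}. Therefore $\iota_wda=-db$.

On $\{s\geq1\}$ we have $w=X_0^h$ and $a(w)=b>0$. On $\{s\leq1\}$,
\[
a(w)=\beta(X)+(1-\rho)\big(\beta(X_0)-\beta(X)\big)>0
\]
by~\eqref{adm2}. The remaining claims follow directly from the definitions.
\end{proof}

\subsection{Proof of Theorem~\ref{T.ext}}

Identify the normal bundle $E$ of $e$ with a tubular neighborhood of $e(\Sigma)$, contained in $V$ in case (a). Since $e$ is proper, we can do this so that the sets $\{s\leq c\}$ are closed in $M$. Let $w,a,b$ be given by Proposition~\ref{P.local}.

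\smallskip
\noindent{\bf Part (a).} By Lemma~\ref{L.metric} and a partition of unity, there is a metric $g$ on $M$ that has volume form $\mu$ and satisfies $\iota_wg=a$ on $\{s\leq4\}$, and that equals $g_0$ outside $\{s\leq5\}$. Let $f(s)$ be equal to $1$ for $s\leq2$ and to $0$ for $s\geq3$. Set
\[
u=fw\,,\qquad B=b-1+\tfrac12f^2\,,
\]
both extended by zero to $M$. The field $u$ is divergence-free because $wf=0$, and its dual form is $\alpha=fa$. On $\{s\leq2\}$ we have $\iota_ud\alpha=-db=-dB$. On $\{s\geq2\}$ we have
\[
\iota_ud\alpha=f\,\iota_w(df\wedge d\theta)=-f\,df=-dB\,.
\]
Thus $u$ solves~\eqref{forms}.

\smallskip
\noindent{\bf Part (b).} Let $W=M\setminus\{s<3\}$. The map $\theta$ is a submersion, so it induces a fibration of $\partial W=\{s=3\}$. Theorem~\ref{T.quinn}, applied to each component of $W$, gives an open book $(K,\Theta)$ that extends it. An inward vector field tangent to the fibers of $\Theta$ defines a collar of $\partial W$ along whose rays $\Theta$ is constant. By the uniqueness of collars we may therefore assume that $\Theta=\theta\circ\pi$ near $\partial W$.

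By Theorem~\ref{T.cardona}, $K$ carries a field $R$, a $1$-form $\gamma$ and an $R$-invariant volume form $\mu_K$ with $\gamma(R)=1$ and $\iota_Rd\gamma=0$. On $K\times D^2$, with $z=x+iy$ in the unit disk, define
\[
w=R+\partial_\Theta\,,\qquad a=h(|z|)\,d\Theta+\big(1-h(|z|)\big)\gamma\,,\qquad \mu=\mu_K\wedge dx\wedge dy\,,
\]
where $h=0$ near $0$ and $h=1$ on $[1/4,1]$. We choose the signs of all the volume forms according to an orientation of $M$. The field $w$ preserves $a$ and $\mu$, and $a(w)=1$. Hence $\iota_wda=0$.

Let $P=W\setminus(K\times\{|z|<1/2\})$. Near $\partial P$ we have now defined $w$, $\mu$ and $a=d\Theta$, and they satisfy the hypotheses of Lemma~\ref{L.moser}. Extend $w$ and $\mu$ over $P$ by that lemma, and set $a=d\Theta$ on $P$. Since $b=1$, we obtain
\[
a(w)>0\,,\qquad\iota_wda=0\,,\qquad\Lie_w\mu=0
\]
on the whole of $M$. By Lemma~\ref{L.metric}, $w$ is a steady Euler flow of Beltrami type. \qed

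\section{Steady Euler flows: proof of Theorems~\ref{T.main}, \ref{T.round} and~\ref{T.auto}}\label{S4}

\subsection{Non-autonomous dynamics}

\begin{proof}[Proof of Theorem~\ref{T.main}]
The suspension $X$ is admissible on $N\times\Sp^1$, and on $N\times\R$ with $\theta$ taken modulo $2\pi$. Indeed, we can take $X_0=\partial_\theta$, $\beta=d\theta$ and a product volume form. Parts (a) and (b) then follow from Theorem~\ref{T.ext}, and the first assertion follows from (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.dim}]
Every compact orientable manifold of dimension $d\geq2$ embeds in $\R^{2d-1}$. This is classical for $d=2$; see~\cite{Wa} for $d=3$, \cite{F} for $d=4$, \cite{HH} for $d\geq5$, and the survey~\cite{Sk}. Hence $N\times\R$ embeds properly in $\R^{2d}$, and $N\times\Sp^1\subset\R^{2d-1}\times\Sp^1$ embeds in $\Sp^{2d}$. This proves (a).

For (b), let $l$ be a power of two. The total dual Stiefel--Whitney class of $\C P^l$ is $(1+x)^{-l-1}=(1+x)^{l-1}$, where $x$ is the generator of degree $2$. So $\bar w_{2l-2}(\C P^l)\neq0$. Let $N$ be the product of one factor $\C P^{2^{i-1}}$ for each term $2^i$, $i\geq1$, of the binary expansion of $d$, and of a circle if $d$ is odd. Then $\bar w_j(N)\neq0$ for some $j\geq d-2\ell(d)$. A properly embedded submanifold of $\R^n$ of codimension $r$ has $\bar w_i=0$ for all $i\geq r$~\cite[Corollary 11.4]{MS}. Applying this to $N\times\Sp^1$ or to $N\times\R$, we get $n-d-1\geq j+1$, which is the claimed bound.

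For (c), let $\Sigma$ be the mapping torus of the diffeomorphism, $\theta:\Sigma\to\Sp^1$ its fibration and $X$ the suspension field, with $d\theta(X)=1$. Lemma~\ref{L.moser} with empty boundary provides a volume-preserving field $X_0$ with $d\theta(X_0)=1$. Hence $X$ is admissible, with $\beta=d\theta$. The orientable $(d+1)$-manifold $\Sigma$ embeds in $\Sp^{2d+1}$, and Theorem~\ref{T.ext}(b) applies.
\end{proof}

\subsection{Autonomous dynamics}

\begin{proof}[Proof of Theorem~\ref{T.auto}]
Clearly (iii) implies (i). Pulling back~\eqref{forms} to $N$ shows that (i) implies (ii), with $\gamma=e^*\alpha$.

Assume (ii) and write $\iota_Zd\gamma=-dH$, so that $ZH=0$. After adding a constant to $H$ we have $H\geq\gamma(Z)$. On $\Sigma=N\times\Sp^1$ set
\[
X=(Z,0)\,,\qquad X_0=\partial_\theta\,,\qquad\beta=\gamma+H\,d\theta\,,
\]
and take a product volume form. Then~\eqref{adm1} holds. Since $d\beta=d\gamma+dH\wedge d\theta$, we have $\iota_Xd\beta=-dH=\iota_{X_0}d\beta$. Moreover $0<\beta(X)=\gamma(Z)\leq H=\beta(X_0)$. So $X$ is admissible. We embed $\Sigma$ in $\Sp^{2d}$, apply Theorem~\ref{T.ext}(a), and restrict the embedding to $N\times\{0\}$. This proves (iii).

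If $\iota_Zd\gamma=0$, multiply $\gamma$ by a constant so that $\gamma(Z)\leq1$, and take $H=1$. Then $\beta(X_0)=1$, and Theorem~\ref{T.ext}(b) applies to an embedding of $\Sigma$ in $\Sp^{2d+1}$.
\end{proof}

\subsection{Universality near the round metric}

\begin{proof}[Proof of Theorem~\ref{T.round}]
Write the points of $\Sp^n\subset\C\times\R^{n-1}$ as $(z,\zeta)$, and set $t=|z|^2=1-|\zeta|^2$ and $\vartheta=\arg z$.

\smallskip
\noindent{\bf Step 1: A round Euler flow that is irrotational on a solid torus.}
Let $F_2$ be a nonincreasing function on $[0,1]$ that equals $1-t$ near $t=0$ and vanishes on $[1/2,1]$. Define $F_1\geq0$ by
\[
F_1(t)^2=-\int_0^t\frac{\tau}{1-\tau}\,(F_2^2)'(\tau)\,d\tau\,.
\]
Then $F_1=t$ near $0$, $F_1>0$ on $(0,1]$, and $F_1$ is constant on $[1/2,1]$. In particular $F_1$ is smooth. We multiply $F_1$ and $F_2$ by the same constant so that $F_1=3/4$ on $[1/2,1]$.

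Suppose first that $n$ is odd, and identify $\R^{n-1}$ with $\C^{(n-1)/2}$. The fields $K_1=(iz,0)=\partial_\vartheta$ and $K_2=(0,i\zeta)$ are commuting, mutually orthogonal Killing fields that preserve $t$, with $|K_1|^2=t$ and $|K_2|^2=1-t$. The field
\[
U=\frac{F_1(t)}{t}\,K_1+\frac{F_2(t)}{1-t}\,K_2
\]
is smooth, divergence-free and nonvanishing on $\Sp^n$. On $\{0<t<1\}$ its dual form is $\alpha_0=F_1\gamma_1+F_2\gamma_2$, where $\gamma_i=|K_i|^{-2}\iota_{K_i}g_0$. The forms $\gamma_i$ are invariant under $K_1$ and $K_2$ and satisfy $\gamma_i(K_j)=\delta_{ij}$, so $\iota_{K_j}d\gamma_i=0$. Therefore
\[
\iota_Ud\alpha_0=-\Big(\frac{F_1F_1'}{t}+\frac{F_2F_2'}{1-t}\Big)dt=0\,,
\]
and $U$ is a steady Euler flow of Beltrami type. If $n$ is even we take $U=t^{-1}F_1K_1$. Then $\iota_Ud\alpha_0=-t^{-1}F_1F_1'\,dt$ is exact, so $U$ is again a steady Euler flow.

The coordinates $(\vartheta,\zeta)$ identify the solid torus $\Omega=\{t>1/2\}$ with $\Sp^1\times D$, where $D=\{|\zeta|^2<1/2\}\subset\R^{n-1}$. In both cases we have on $\Omega$
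\begin{equation}\label{vortex}
U=A(\zeta)\,\partial_\vartheta\,,\qquad A=\frac{3}{4(1-|\zeta|^2)}\,,\qquad\alpha_0=\tfrac34\,d\vartheta\,.
\end{equation}
The round volume form is $d\vartheta\wedge\mu_D$, where $\mu_D$ is the Euclidean volume form of $D$.

\smallskip
\noindent{\bf Step 2: An embedding into $D$ along which $A$ is cohomologous to $1$.}
We construct an embedding $j:N\times\Sp^1\to D$ and a function $h:N\times\Sp^1\to\R$ such that
\begin{equation}\label{cohom}
A\circ j=1+Xh\,.
\end{equation}
Take an embedding $\Gamma=(\Gamma_1,\Gamma_2):\Sp^1\to\R^2$ such that $\Gamma_2$ vanishes on an arc $J$. After a horizontal translation we have $\int_0^{2\pi}\Gamma_1\,d\theta=0$.

We may assume that $u_0(\cdot,\theta)=0$ for $\theta\notin J$. Indeed, let $\phi_\theta$ be the flow of $u_0$, so that $\phi_{\theta+2\pi}=\phi_\theta\circ\phi_{2\pi}$. Let $\psi:\R\to\R$ satisfy $\psi(\theta+2\pi)=\psi(\theta)+2\pi$, with $\psi'=0$ outside $J$. The map $(p,\theta)\mapsto(\phi_\theta\circ\phi_{\psi(\theta)}^{-1}(p),\theta)$ is a diffeomorphism of $N\times\Sp^1$, and it takes the suspension of $\psi'(\theta)\,u_0(\cdot,\psi(\theta))$ to $X$.

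At a point of $D$ with $|\zeta|=1/2$ we have $A=1$ and $dA\neq0$. Hence there are coordinates $(x_1,\dots,x_{n-1})$ centered at this point with $x_1=A-1$. Choose $\varepsilon>0$ such that $(\theta,y)\mapsto\Gamma(\theta)+y\,(\Gamma_2'(\theta),-\Gamma_1'(\theta))$ embeds $\Sp^1\times(-\varepsilon,\varepsilon)$ in the plane. By hypothesis there is an embedding $(y,\bar y):N\to(-\varepsilon,\varepsilon)\times\R^{n-3}$. For small $\delta>0$, the formula
\[
j(p,\theta)=\delta\,\Big(\Gamma_1(\theta)+y(p)\Gamma_2'(\theta),\ \Gamma_2(\theta)-y(p)\Gamma_1'(\theta),\ \bar y(p)\Big)
\]
defines an embedding into the coordinate chart. Set
\[
h(p,\theta)=\delta\,\Big(\int_0^\theta\Gamma_1(\tau)\,d\tau+y(p)\Gamma_2(\theta)\Big)\,.
\]
Since $\Gamma_2(\theta)\,u_0(\cdot,\theta)=0$ for all $\theta$, we get $Xh=\delta(\Gamma_1+y\Gamma_2')=x_1\circ j$. This is~\eqref{cohom}.

\smallskip
\noindent{\bf Step 3: The vector fields.}
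Identify $N\times\Sp^1$ with its image under $j$, and its normal bundle, which has positive rank, with a tubular neighborhood in $D$. Write the volume form of Lemma~\ref{L.div} as $\mu=\kappa\mu_D$, let $Y=X/\kappa$ on $N\times\Sp^1$, and set $v=\kappa\widehat Y$. Then $v$ extends $X$ and has compact support in $D$. It preserves $\mu_D$, because $\iota_v\mu_D=\iota_{\widehat Y}\mu$ is closed.

We regard $v$ as a $\vartheta$-independent field on $\Omega=\Sp^1\times D$, extended by zero to $\Sp^n$. It is divergence-free for $g_0$, and $d\vartheta(v)=0$. For each positive integer $q$ define
\[
u_q=qU+v\,,\qquad e_q=\big(q(\theta+h),\,j\big):N\times\Sp^1\to\Sp^1\times D\,.
\]
The map $e_q$ is an embedding because $j$ is. By~\eqref{vortex} and~\eqref{cohom},
\[
de_q(X)=q(1+Xh)\,\partial_\vartheta+dj(X)=u_q\circ e_q\,.
\]

\smallskip
\noindent{\bf Step 4: The metrics.}
Define an automorphism of $T\Sp^n$, equal to the identity outside the support of $v$, by
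\[
\Psi_q(\cdot)=\operatorname{id}-\frac{d\vartheta(\cdot)}{qA}\,v\,,
\]
and set $g_q=g_0(\Psi_q\cdot,\Psi_q\cdot)$. Since $d\vartheta(v)=0$, we have $\det\Psi_q=1$ and $\alpha_0\circ\Psi_q=\alpha_0$. Moreover $\Psi_qu_q=qU$. Hence $g_q$ has the round volume form, and $\iota_{u_q}g_q=q\alpha_0$. As $d\alpha_0=0$ on the support of $v$,
\[
\iota_{u_q}d(q\alpha_0)=q^2\,\iota_Ud\alpha_0\,.
\]
This form is exact, and it vanishes if $n$ is odd. So $u_q$ is a steady Euler flow for $g_q$. For odd $n$ the field $u_q=q\Psi_q^{-1}U$ has no zeros, so it is of Beltrami type. Finally, $v$ does not depend on $q$, and therefore $g_q\to g_0$ and $q^{-1}u_q\to U$ in $C^\infty$.
\end{proof}

\section{Sharp flexibility of Reeb embeddings}\label{S5}

\subsection{A sufficient condition}

We first reduce the existence of a Reeb embedding to a problem about complex vector bundles. The contact thickening in the proof is a variant of the cotangent model in~\cite[Remark 6.1]{CMPP}, which is credited there to Murphy.

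\begin{prop}\label{P.crit}
Let $X$ be a geodesible field on a compact $k$-manifold $\Sigma$, with $1$-form $\beta$, and let $\eta=\ker\beta$. Let $e:\Sigma\to(M^{2m+1},\xi)$ be an embedding with $m\geq k\geq2$. If there is a complex monomorphism $\eta\otimes\C\to e^*\xi$, then $e$ is isotopic to a Reeb embedding that is arbitrarily $C^0$-close to $e$.
\end{prop}

Here and below $e^*\xi$ denotes the pullback bundle, of complex rank $m$.

\begin{proof}
\noindent{\bf Step 1: A contact thickening.}
The hypersurface
\[
Y=\{p\in T^*\Sigma:\ p(X)=1\}
\]
is transverse to the fiberwise radial field, so the Liouville form $\lambda$ restricts to a contact form on it. Let $\xi_Y$ be its kernel. The form $\beta$ is a section of $Y$, and $\beta^*\lambda=\beta$. We identify $\Sigma$ with this section, which makes $Y$ a vector bundle $\pi:Y\to\Sigma$ isomorphic to $\eta^*\cong\eta$. Its fibers have dimension $k-1$ and $\lambda$ vanishes on them, so they are Legendrian. Thus $\xi_Y|_\Sigma$ has a Lagrangian subbundle isomorphic to $\eta$, and hence $\xi_Y|_\Sigma\cong\eta\otimes\C$.

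\smallskip
\noindent{\bf Step 2: The formal data.}
By polar decomposition we may take the given monomorphism $\xi_Y|_\Sigma\to e^*\xi$ to be unitary, and hence symplectic. Sending Reeb field to Reeb field, we extend it to an isocontact monomorphism $F_1:TY|_\Sigma\to e^*TM$.

Both $de$ and $F_1|_{T\Sigma}$ are sections of the bundle of monomorphisms $T\Sigma\to e^*TM$. Its fiber is $(2m-k)$-connected and $2m-k\geq k$, so they are homotopic. The restriction map from monomorphisms on $TY|_\Sigma$ to monomorphisms on $T\Sigma$ is a fibration. Lifting the homotopy, we deform $F_1$ into a monomorphism $F_0:TY|_\Sigma\to e^*TM$ with $F_0|_{T\Sigma}=de$.

The map $y\mapsto\exp_{e(\pi(y))}F_0(y)$, for an auxiliary metric on $M$, embeds a small disk bundle of $Y$. Precompose it with a fiberwise embedding of $Y$ into this disk bundle that is the identity near $\Sigma$. We get an embedding $f_0:Y\to M$ with $f_0|_\Sigma=e$ and $df_0=F_0$ along $\Sigma$.

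Since $Y$ deformation retracts onto $\Sigma$, the bundles $TY$ and $f_0^*TM$, with their cooriented symplectic hyperplane subbundles, are isomorphic to the pullbacks of their restrictions to $\Sigma$. Under these isomorphisms $df_0$ is homotopic to $\pi^*F_0$, and therefore to the isocontact monomorphism $\pi^*F_1$.

\smallskip
\noindent{\bf Step 3: Conclusion.}
We have $\dim Y=2k-1\leq\dim M-2$. By Theorem~\ref{T.gromov}, $f_0$ is isotopic to an isocontact embedding $f_1$ whose restriction $\tilde e=f_1|_\Sigma$ is $C^0$-close to $e$. A contact form for $\xi$ pulls back under $\tilde e$ to a positive multiple of $\beta$. Since $\beta(X)=1$ and $X$ preserves $\ker\beta$, Lemma~\ref{L.inaba} shows that $\tilde e$ is a Reeb embedding.
\end{proof}

\subsection{A dynamical obstruction}

For suitable dynamics the bundle condition of Proposition~\ref{P.crit} is also necessary, in every codimension.

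\begin{lemma}\label{L.rigid}
Let $f$ be a Morse function on a compact Riemannian manifold $N$, and let $X=-\nabla f+\partial_\theta$ on $N\times\Sp^1$. Let $e:N\times\Sp^1\to(M,\xi)$ be an embedding such that $de(X)$ is a positive multiple of the Reeb field of a contact form $\alpha$ for $\xi$. Then there is a complex monomorphism $TN\otimes\C\to e^*\xi$ over $N\times\Sp^1$.
\end{lemma}
\begin{proof}
The form $\beta=e^*\alpha$ satisfies $\beta(X)>0$ and $\iota_Xd\beta=0$, so $d\beta$ is invariant under the flow of $X$. Its restriction $\omega$ to any slice $N\times\{\theta\}$ is then invariant under the time $2\pi$ map $\phi$ of $-\nabla f$. If $p$ lies in the basin of a local minimum of $f$, then $\|d_p\phi^i\|\to0$ as $i\to\infty$, and
\[
|\omega_p|=|((\phi^i)^*\omega)_p|\leq\|d_p\phi^i\|^2\max|\omega|\longrightarrow0\,.
\]
These basins are dense in $N$, so $\omega=0$. Together with $\iota_Xd\beta=0$, this gives $d\beta=0$.

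It follows that $de(\ker\beta)$ is an isotropic subbundle of $e^*\xi$. Its complex span is therefore isomorphic to $\ker\beta\otimes\C$. Finally, $\ker\beta\cong TN$, because both are complements of $\R X$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.reeb}}

Write the dimension of the contact manifold as $2m+1$.

\smallskip
\noindent{\bf Part (a).} The inequality $2m+1\geq3k-2$ implies $m\geq k$, and it is equivalent to $2(m-k+1)\geq k-1$. So the bundle of complex monomorphisms $\eta\otimes\C\to e^*\xi$ has $(k-1)$-connected fibers. It therefore has a section over the $k$-manifold $\Sigma$, and Proposition~\ref{P.crit} applies.

\smallskip
\noindent{\bf Part (b).} Let $X$ be the field of Lemma~\ref{L.rigid} on $\T^k=\T^{k-1}\times\Sp^1$. It is geodesible, with $1$-form $d\theta$. The isomorphism class of $e^*\xi$ depends only on the homotopy class of $e$. So it suffices to find an embedding $e$ such that $e^*\xi$ has no trivial complex subbundle of rank $k-1$. If $m<k-1$, any embedding of $\T^k$ into an overtwisted $\Sp^{2m+1}$ will do.

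Assume that $m\geq k-1$ and set $j=m-k+2$. Then $j\geq1$, and $2m+1<3k-2$ gives $2j\leq k$. Let $x_1,\dots,x_k$ be the standard basis of $H^1(\T^k;\Z)$, and let $\Lambda$ be the complex line bundle with
\[
c_1(\Lambda)=2(x_1x_2+\dots+x_{2j-1}x_{2j})\,.
\]
Then $c_1(\Lambda)^j\neq0$. There is a real bundle $Q$ over $\T^k$ such that, as real bundles,
\[
T\T^k\oplus Q\oplus\R\cong\C^{k-1}\oplus\Lambda^{\oplus j}\,.
\]
For $k\geq3$ take $Q=\R^{k-3}\oplus\Lambda^{\oplus j}$. For $k=2$ we have $j=1$ and we take $Q=\R$. This works because $\C\oplus\Lambda$ is an oriented bundle of rank $4$ over a surface with $w_2=0$, and so it is trivial as a real bundle.

Let $\pi:M\to\T^k$ be the unit sphere bundle of $Q\oplus\R$, and let $e$ be the section $(0,1)$. Then $\dim M=2m+1$, and $TM\oplus\R\cong\pi^*(\C^{k-1}\oplus\Lambda^{\oplus j})$ is a complex bundle. The maximal complex subbundle $\xi_0$ of $TM$ is an almost contact structure, with $\xi_0\oplus\C\cong TM\oplus\R$. By~\cite{BEM}, every almost contact structure on a closed manifold is homotopic to an overtwisted contact structure. Let $\xi$ be the one obtained from $\xi_0$. Then
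\[
c_j(e^*\xi)=c_1(\Lambda)^j\neq0\,.
\]
A trivial subbundle of rank $k-1$ would have a complement of rank $m-k+1=j-1$, which would force $c_j(e^*\xi)=0$. \qed

\subsection{Proof of Theorem~\ref{T.sphere}}

An embedding $e$ of $N\times\Sp^1$ into a contact sphere $(\Sp^{2m+1},\xi)$ is null-homotopic, so $e^*\xi$ is trivial. Consider the condition
\begin{equation}\label{treal}
TN\otimes\C\ \text{ is isomorphic to a subbundle of }\ N\times\C^m\,.
\end{equation}
If it holds and $m>d$, then Proposition~\ref{P.crit}, applied with $\beta=d\theta$ to any embedding, gives a Reeb embedding of every suspension into $(\Sp^{2m+1},\xi_{std})$. If it fails, then by Lemma~\ref{L.rigid} and Subsection~\ref{SS.forms} the suspension of a Morse gradient field extends neither to a Reeb field nor to a nonvanishing Beltrami field with positive factor on $\Sp^{2m+1}$.

Write $d=4l+r$ with $l\geq1$ and $0\leq r\leq3$. Then $n(d)=2(d+q)+1$, where $q=2l$ for $r\leq2$ and $q=2l+1$ for $r=3$. It remains to show that $d+q$ is the least $m$ for which~\eqref{treal} holds for all $N$. Condition~\eqref{treal} is the formal condition for a totally real immersion of $N$ into $\C^m$, and for $r\leq2$ the computation is due to Ho, Jacobowitz and Landweber~\cite{HJL}. Their example for $r=3$ has a factor $\R P^2$, so we give an orientable one. We write $\bar c=c(TN\otimes\C)^{-1}$.

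\smallskip
\noindent{\bf The upper bound.} For $m=d+q$, the bundle of monomorphisms $TN\otimes\C\to\C^m$ has $2q$-connected fibers. If $r\neq2$ then $2q\geq d-1$, so it has a section. If $r=2$, the only obstruction is $\bar c_{2l+1}\in H^d(N;\Z)\cong\Z$. This class is $2$-torsion, because $TN\otimes\C$ is isomorphic to its conjugate. Hence it vanishes.

\smallskip
\noindent{\bf The lower bound.} Under~\eqref{treal}, $\bar c$ is the total Chern class of a bundle of rank $m-d$. So it suffices to find $N$ with $\bar c_q\neq0$. For $\C P^2$ we have $\bar c=1+3x^2$, where $x$ generates $H^2$. If $r\leq2$, the manifold $N=(\C P^2)^l\times\T^r$ therefore has $\bar c_{2l}\neq0$.

For $r=3$, let $O$ be the orientation line bundle of the non-orientable manifold $P=\R P^2\times\R P^4$, and let $N_7\to P$ be the unit circle bundle of $O\oplus\R$. The bundle $TN_7$ is stably isomorphic to the pullback of $TP\oplus O$, so $N_7$ is orientable. The circle bundle has a section, so the ring $H^*(P;\Z_2)=\Z_2[a,b]/(a^3,b^5)$ injects into $H^*(N_7;\Z_2)$. Modulo $2$, the total Chern class of a complexification is the square of the total Stiefel--Whitney class. Thus
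\[
c(TN_7\otimes\C)\equiv(1+a^2)^3(1+b^2)^5(1+a^2+b^2)=1+(a^2b^2+b^4)+a^2b^4\,.
\]
This class is its own inverse, so $\bar c_3\equiv a^2b^4\neq0$. Consequently $N=(\C P^2)^{l-1}\times N_7$ has $\bar c_{2l+1}\not\equiv0$ modulo $2$. \qed

\section{Final remarks}\label{S6}

\subsection{Euler flows and Reeb flows}

Corollary~\ref{C.dim} and Theorem~\ref{T.sphere} show that, on spheres, the steady Euler flows become universal for $d$-dimensional dynamics in dimension $2d-O(\log d)$, and the Reeb flows in dimension $3d+O(1)$. In particular, the proportionality factor of the Beltrami fields in Theorems~\ref{T.main} and~\ref{T.round} cannot in general be made positive. When $d$ is not a power of two we have not computed the largest value of the optimal dimension over all $d$-manifolds. By Theorem~\ref{T.main}, this is a question about smooth embeddings alone.

\subsection{The standard metrics}

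In the non-periodic case the Euclidean metric can be used. If $i:N\to\R^{2d-1}$ is an embedding and $\phi_\theta$ is the flow of $u_0$, then
\[
e(p,\theta)=\big(i(\phi_\theta^{-1}(p)),\,\theta\big)
\]
is a proper embedding of $N\times\R$ into $\R^{2d}$ that takes the suspension to the constant field $\partial_{x_{2d}}$.

In the periodic case, Theorem~\ref{T.round} shows that for each $u_0$ the round metric is a smooth limit of metrics for which $u_0$ extends. Our arguments do not give $\delta_P=0$. We do not know whether every smooth time-periodic field extends to a steady Euler flow on an exactly round sphere.

\begin{thebibliography}{99}

\bibitem{BEM} M. S. Borman, Y. Eliashberg, E. Murphy. \emph{Existence and classification of overtwisted contact structures in all dimensions}. Acta Math. 215 (2015) 281--361.

\bibitem{C} R. Cardona. \emph{Steady Euler flows and Beltrami fields in high dimensions}. Ergodic Theory Dynam. Systems 41 (2021) 3610--3633.

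\bibitem{CMP} R. Cardona, E. Miranda, D. Peralta-Salas. \emph{Looking at Euler flows through a contact mirror: universality and undecidability}. arXiv:2107.09471.

\bibitem{CMPP} R. Cardona, E. Miranda, D. Peralta-Salas, F. Presas. \emph{Universality of Euler flows and flexibility of Reeb embeddings}. Adv. Math. 428 (2023) 109142. arXiv:1911.01963.

\bibitem{CP} R. Cardona, F. Presas. \emph{An $h$-principle for embeddings transverse to a contact structure}. arXiv:2211.03713.

\bibitem{DGMP} S. Dyhr, \'A. Gonz\'alez-Prieto, E. Miranda, D. Peralta-Salas. \emph{Turing complete Navier-Stokes steady states via cosymplectic geometry}. arXiv:2507.07696.

\bibitem{EM} Y. Eliashberg, N. Mishachev. \emph{Introduction to the $h$-principle}. AMS, Providence, RI, 2002.

\bibitem{F} F. Fang. \emph{Embedding four manifolds in $\R^7$}. Topology 33 (1994) 447--454.

\bibitem{Ga} A. V. Gavrilov. \emph{A steady Euler flow with compact support}. Geom. Funct. Anal. 29 (2019) 190--197.

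\bibitem{HH} A. Haefliger, M. W. Hirsch. \emph{On the existence and classification of differentiable embeddings}. Topology 2 (1963) 129--135.

\bibitem{HJL} P. T. Ho, H. Jacobowitz, P. Landweber. \emph{Optimality for totally real immersions and independent mappings of manifolds into $\C^N$}. New York J. Math. 18 (2012) 463--477. arXiv:1203.6871.

\bibitem{MS} J. W. Milnor, J. D. Stasheff. \emph{Characteristic Classes}. Princeton Univ. Press, Princeton, NJ, 1974.

\bibitem{Mo} J. Moser. \emph{On the volume elements on a manifold}. Trans. Amer. Math. Soc. 120 (1965) 286--294.

\bibitem{NRT} S. Newhouse, D. Ruelle, F. Takens. \emph{Occurrence of strange Axiom A attractors near quasi periodic flows on $T^m$, $m\geq3$}. Comm. Math. Phys. 64 (1978) 35--40.

\bibitem{Q} F. Quinn. \emph{Open book decompositions, and the bordism of automorphisms}. Topology 18 (1979) 55--73.

\bibitem{Sk} A. Skopenkov. \emph{Embedding and knotting of manifolds in Euclidean spaces}. London Math. Soc. Lecture Note Ser. 347 (2008) 248--342.

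\bibitem{T1} T. Tao. \emph{On the universality of potential well dynamics}. Dyn. PDE 14 (2017) 219--238.

\bibitem{T3} T. Tao. \emph{On the universality of the incompressible Euler equation on compact manifolds, II. Non-rigidity of Euler flows}. Pure Appl. Funct. Anal. 5 (2020) 1425--1443.

\bibitem{Wa} C. T. C. Wall. \emph{All $3$-manifolds imbed in $5$-space}. Bull. Amer. Math. Soc. 71 (1965) 564--567.

\end{thebibliography}
\end{document}
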